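# On testing whether a point process is a Hawkes process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing goodness-of-fit tests for self-exciting point processes check a finite-dimensional family of intensities. We test the Hawkes structure itself. Under the null hypothesis the baseline is an unknown slowly varying function, and the kernel is an unknown function, arbitrary up to a given lag and non-increasing afterwards. We construct a p-value which is valid in finite samples on this whole class, without stationarity, stability or smoothness. Under every stationary ergodic alternative with an intensity it tends to zero at the optimal exponential rate. Near stationary Hawkes processes with kernels of bounded variation it detects departures of order $T^{-1/2}$ in all non-tangent directions, and it can be aimed at a given direction so as to attain the semiparametric power envelope. We also show that the restriction on the tail of the kernel cannot be dropped.

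## 1. Introduction

Hawkes processes are the standard description of events which trigger further events, in earthquake catalogues as well as in spike trains and order books. Their defining feature is additivity: the conditional intensity is a baseline plus one contribution $g(t-t_i)$ from each earlier event. The branching interpretation of Hawkes and Oakes (1974) rests on this feature, and so does every statement about the proportion of triggered events.

In applications one fits parametric forms for baseline and kernel and inspects the time-rescaled residuals (Ogata, 1988). Kling and Vetter (2024) asked for a sound and consistent goodness-of-fit test. They proposed a bootstrap procedure and proved its asymptotic level for inhomogeneous Poisson processes. Baars, Can and Laeven (2025) and Can, Khmaladze and Laeven (2026) have since obtained asymptotically distribution-free tests for general parametric families. A rejection by such a test leaves open whether the chosen shapes are at fault or additivity itself. The nonparametric theory takes additivity for granted, both in estimation (Reynaud-Bouret and Schbath, 2010; Bacry and Muzy, 2016) and in the efficiency results of Duverger and Rousseau (2026). Thams and Hansen (2021) add higher-order terms because additivity can fail, but they test local independence.

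This work gives a test of the nonparametric Hawkes hypothesis from a single path. It has finite-sample level, is consistent and Bahadur optimal against all stationary ergodic alternatives, and can attain the best possible local power. The null hypothesis includes supercritical processes and power-law kernels of any exponent. To our knowledge, no valid and consistent test of this hypothesis was available. The closest result is due to Petrillo (2026), who obtains finite-sample level and consistency for a different null hypothesis, the class of Cox processes.

The starting point is that the null intensities form a convex cone with observable generators. If a predictable weight $w$ integrates to nearly zero against each generator, then $\int w\,dN$ is nearly a martingale integral, whatever the kernel. Gandy and Jensen (2005) use such weights in Aalen's model, where orthogonality can be imposed across individuals at each time. With one path it has to be achieved over time, for a continuum of lags, with an error $o(\sqrt T)$ and without loss of information. We do this with a delayed feedback rule. It borrows the hyperbolic cosine potential of Spencer (1977), and it is related to defensive forecasting (Vovk, Takemura and Shafer, 2005) and to the online decorrelation of Deshpande et al. (2018). For fixed alternatives we use the duality between e-values and relative entropy, known for independent data from Grünwald, de Heide and Koolen (2024) and Larsson, Ramdas and Ruf (2025); see Wang and Ramdas (2026) for monotonicity constraints. Our impossibility result is in the spirit of Bickel and Bühlmann (1996).

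Section 2 introduces the hypothesis and the test, Section 3 states the results, and Section 4 contains the proofs.

## 2. Setting

Let $N$ be a simple, locally finite point process on $\mathbb R$ with intensity $\lambda$ with respect to a filtration $(\mathcal F_t)$, and put $dM=dN-\lambda\,dt$. We observe the events $t_1<t_2<\dots$ in $(0,T]$. We write $N(t)=N(0,t]$, and $N_+$ for the restriction of $N$ to $(0,\infty)$.

Fix $A\ge0$ and $\kappa\in(0,1]$, and let $T>\max(A,1)$. A kernel $g:(0,\infty)\to[0,\infty)$ is *admissible* if it is measurable and non-increasing on $(A,\infty)$. A baseline $\mu$ is *admissible* if it is a non-negative mixture of indicators of intervals of length at least $\kappa T$, unbounded intervals included. The hypothesis is

$$H_0:\quad \lambda(t)=\mu(t)+\sum_{0<t_i<t}g(t-t_i)\ \text{ on }(A,T]\ \text{ for some admissible }\mu\text{ and }g.$$

Both functions may be random. Every non-negative monotone baseline is admissible. In particular, the effect of unobserved events before time zero can be absorbed in $\mu$. Every Lipschitz baseline with $\kappa T\,\mathrm{Lip}(\mu)\le\inf\mu$ is admissible as well. Indeed, if $\mu=U-V$ with $V$ the cumulative decrease, then $V(t+\kappa T)\le U(t)$, so the sets $\{t:V(t)\le y<U(t)\}$ provide the required intervals.

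Consider the following measures, all restricted to $(A,T]$, which we call *generators*:

$$\sigma_u=\sum_i\delta_{t_i+u}\ \ (0<u\le A),\qquad \sigma_u(dt)=N_+[t-u,t-A)\,dt\ \ (A<u\le T),$$

$$\sigma_I(dt)=1_I(t)\,dt\ \ (I\text{ an interval},\ |I|\ge\kappa T).$$

For a bounded function $w$ let $\rho(w)$ be the supremum of $\int w\,d\sigma/\sigma(A,T]$ over all non-zero generators. This quantity is observable. (We complete all $\sigma$-fields, so it is measurable.) Under $H_0$ the measure $\lambda\,dt$ is a mixture of generators, and therefore

$$\int_A^Tw\lambda\,dt\le\rho(w)\int_A^T\lambda\,dt.\tag{2.1}$$

The history at time $t$ is the counting measure $\eta_t=\sum_{s\in N,\,s<t}\delta_{t-s}$ on $[0,\infty)$. For a measurable functional $f$ we write $f(t)=f(\eta_t)$. It has *finite memory* if it depends only on a bounded range of lags. In all statistics, functionals are evaluated on the observed events.

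The test has a global part and a directional part.

**The global part.** Let $\mathcal C$ be the vector space of functionals $G(\int\chi_1d\eta,\dots,\int\chi_nd\eta)$. Here $G$ is bounded and continuous, and the $\chi_j$ are continuous, compactly supported and piecewise linear on $[0,\infty)$ with rational knots and values. Let $\varphi_1,\varphi_2,\dots$ list those elements for which $G$ is a rational polynomial truncated at an integer level. Put $x_k(t)=e^{\varphi_k(t)}$ on $(\sqrt T,T-\sqrt T]$ and $x_k(t)=\inf e^{\varphi_k}$ elsewhere, and define

$$\mathcal E_T=\sum_{k\ge1}2^{-k}\,1_{\{\rho(x_k)\le1\}}\prod_{A<t_i\le T}x_k(t_i).$$

**The directional part.** Let $f$ be bounded with finite memory. Put $[x]_c=\max(-c,\min(x,c))$ and

$$b=\log T,\quad L=\lceil b^{12}\rceil,\quad D=T^{3/4},\quad\delta=\lceil T\rceil^{-2},\quad s_0=T/b,\quad s_1=T-s_0,\quad B_j=(jD,(j+1)D].$$

*Step 1: preliminary estimates.* Let $\hat m=\min(N(D)/D,b)$, let $\tilde N$ be the restriction of $N-\hat m\,dt$ to $(0,\infty)$, and put $y_u(t)=u^{-1}\tilde N[t-u,t-L)$. With $n=\lceil b^6\rceil$, let $X(t)$ be the vector consisting of $1$ and the counts $N[t-j/n,t-(j-1)/n)$, $1\le j\le n^2$. Let $\hat\theta$ minimize

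$$\int_n^D(\theta^\top X)^2dt-2\int_n^D\theta^\top X\,dN$$

over $[-b,b]^{n^2+1}$, and let $\hat\lambda$ be $\hat\theta^\top X$ truncated to $[1/b,b]$.

*Step 2: features.* Let $\Xi$ consist of the *fast* features

$$\xi_k(t)=T^{-1/3}\big\{\delta^{-1}N[t-k\delta,t-(k-1)\delta)-\hat m\big\},\qquad1\le k\le L/\delta,$$

and the *slow* features

$$b^{-2}T^{-1/2}\big[\sqrt L\,y_u(t)/(2b^2)\big]_1\quad(u\in\delta\mathbb N\cap(L,T]),\qquad b^{-2}D^{-1/2}1_{B_j}(t)\quad(0\le j\le T/D).$$

A slow feature lives on an interval $S_\xi$, namely $(0,T]$ or $B_j$, and satisfies $|\xi|\le b^{-2}|S_\xi|^{-1/2}$. Put $d_\xi(t)=\exp(-|S_\xi\cap(0,t]|/|S_\xi|)$ for slow features and $d_\xi=1$ for fast ones.

*Step 3: feedback.* With $U_\xi(t)=\int_0^tw\xi\,ds$ define

$$\Psi(t)=\frac1{|\Xi|}\sum_\xi d_\xi(t)\cosh U_\xi(t),\qquad z^{(s)}(t)=\frac1{|\Xi|}\sum_\xi d_\xi(t)\sinh\big(U_\xi(t-s)\big)\,\xi(t).$$

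Put $z=z^{(b)}$, $\tau=s_1\wedge\inf\{t:\Psi(t)\ge T^2\}$ and

$$w(t)=\big[f(t)-z(t)/\hat\lambda(t)\big]_b\,1_{\{s_0<t\le\tau\}}.\tag{2.2}$$

Because of the delay $b$, this is an explicit recursion, and $w$ is predictable.

*Step 4: final weight.* Let $\bar w(t)=T\int_{t-1/T}^tw\,ds$, let $c(t)=D^{-1}\int_{B_{j-1}}w\,ds$ for $t\in B_j$, and put

$$W(t)=\big(\bar w(t)-c(t)\big)\,1_{\{N[t-1/T,t)=0\}}.$$

Then $|W|\le2b$, and $W$ vanishes outside $(s_0,s_1+2D]$.

*Step 5: standardization.* Let $W_D$ be the weight constructed in the same way for the horizon $D$. Put $\hat v^2=\max(b^{-2},D^{-1}\int_0^DW_D^2\,dN)$, $\gamma=2b^2/\sqrt T$ and

$$a(t)=\frac{W(t)}{\hat v\sqrt T}\,1\Big\{\int_{(0,t)}\frac{W^2}{\hat v^2T}\,dN\le1-\gamma^2\Big\}.$$

Then $a$ is predictable, $|a|\le\gamma$ and $\int a^2dN\le1$. With an independent standard normal variable $\zeta$, whose distribution function is $\Phi$, set

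$$Z_T=\int a\,dN+\Big(1-\int a^2dN\Big)^{1/2}\zeta-2\rho(a)^+\big(N(T)+b\big),$$

$$p_T(f)=1-\Phi(Z_T)+3\gamma^{1/4}+T^{-1}.$$

We use this construction once, at both horizons, $b\ge\max(e,\|f\|_\infty)$, $\gamma<1$, $n<D$ and $A+2D+L<s_0$. For smaller $T$ we put $p_T(f)=1$.

Finally, choose bounded directions $f_1,f_2,\dots$ with finite memory and weights $q_k\ge0$ with $\sum q_k\le1$. Our p-value is

$$p_T=\min\Big\{1,\ \frac T{\mathcal E_T},\ \inf_{k:\,q_k>0}\frac{p_T(f_k)}{(1-1/T)\,q_k}\Big\}.$$

## 3. Results

The level requires no assumption beyond the null hypothesis.

**Theorem 1.** *Under every law in $H_0$, for every $T$ and every $\alpha\in(0,1)$, we have $P(p_T\le\alpha)\le\alpha$ and $P(p_T(f)\le\alpha)\le\alpha$.*

We turn to fixed alternatives.

**Condition 1.** Under $Q$, the process $N$ is stationary and ergodic with rate $0<m<\infty$, and it has an intensity $\lambda(t)=\lambda(\eta_t)$ with respect to its own history.

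The relative entropy rate of $Q$ from the Hawkes class is

$$K(Q)=\inf_{\lambda'}E_Q\Big[\lambda\log\frac\lambda{\lambda'}-\lambda+\lambda'\Big],\qquad\lambda'=\mu+\int g\,d\eta,\tag{3.1}$$

where $\mu\ge0$ is a constant and $g$ is a deterministic admissible kernel.

**Theorem 2.** *Suppose that Condition 1 holds.*

*(a) We have $-T^{-1}\log p_T\to K(Q)$ in probability, and $K(Q)>0$ unless $\lambda$ itself is almost surely of the form $\lambda'$.*

*(b) Any p-values $p_T'$ which are valid under $H_0$ satisfy $Q(-T^{-1}\log p_T'>c)\to0$ for all $c>K(Q)$.*

For local alternatives we need a base point.

**Condition 2.** Under $P$, the process $N$ is a stationary Hawkes process with constant baseline $\mu>0$ and an admissible kernel $g$ of bounded variation with $\int g<1$.

Equip functionals with the scalar product $\langle f,h\rangle=E_P[fh\lambda]$. Let $\mathcal T$ be the closure of the set of Hawkes scores $(\beta_0+\int\beta\,d\eta)/\lambda$, where $\beta_0\in\mathbb R$ and $\beta$ is Lipschitz with compact support. Write $f^\perp$ for the projection of $f$ onto $\mathcal T^\perp$. For a bounded functional $h$, let $P_{T,h}$ agree with $P$ up to time zero and have intensity $\lambda(1+h/\sqrt T)$ on $(0,T]$.

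**Theorem 3.** *Suppose that Condition 2 holds, and let $h$ be bounded.*

*(a) If $f^\perp\neq0$, then*

$$P_{T,h}\big(p_T(f)\le\alpha\big)\to\Phi\big(\Phi^{-1}(\alpha)+\langle f^\perp,h\rangle/\|f^\perp\|\big).$$

*The same limit holds for $p_T$ if $f_1=f$ and $q_1=1$.*

*(b) If all $\varphi_k$ occur among the directions with positive weights and $h^\perp\ne0$, then*

$$\lim_{c\to\infty}\liminf_{T\to\infty}P_{T,ch}(p_T\le\alpha)=1.$$

*(c) Suppose that $g>0$ on $(0,A]$ and that $g$ is strictly decreasing on $(A,\infty)$. Then any tests of level $\alpha$ under $H_0$ have asymptotic power at most $\Phi(\Phi^{-1}(\alpha)+\|h^\perp\|)$ under $P_{T,h}$.*

Taking $h=0$ in (a) shows that the level is asymptotically exact. Taking $f=h$ gives the following consequence.

**Corollary 1.** *Let $h$ be bounded with finite memory, and choose $f_1=h$, $q_1=1$. The resulting test is valid in finite samples and Bahadur optimal under every $Q$ as in Condition 1. It attains the power envelope in the direction $h$ simultaneously at all $P$ as in Theorem 3(c) with $h^\perp\neq0$.*

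The last result explains why the lag $A$ has to be specified.

**Theorem 4.** *There is a stationary mixing Cox process $Q$, which is not a linear Hawkes process for any non-negative kernel, with the following property. For any $T$, a test which has level $\alpha$ under all stationary Hawkes processes with bounded, compactly supported kernels of mass at most $1/2$ has power at most $\alpha$ under $Q$.*

**Remark 1.**

(a) A rejection rules out all parametric submodels of $H_0$ at once. By design, the test does not distinguish between admissible kernels, so it complements the parametric procedures.

(b) The constants in the directional part were chosen for the proofs and take effect only for extremely large $T$. Theorem 3 shows what is statistically attainable, and a practical calibration remains to be found. We report no simulations or data analysis. Theorem 2 uses only $\mathcal E_T$.

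(c) The power results concern long observation intervals. Marked and multivariate processes are not treated.

## 4. Proofs

The letter $C$ denotes a constant whose value may change. For Palm distributions, Campbell's formula and the ergodic theorems we refer to Daley and Vere-Jones (2008), and for likelihood ratios of point processes to Jacod (1975).

### 4.1 Proof of Theorem 1

For a bounded predictable $x>0$, the non-negative local martingale associated with $x$ gives

$$E\exp\Big(\int_A^T\log x\,dN-\int_A^T(x-1)\lambda\,dt\Big)\le1.\tag{4.1}$$

On $\{\rho(x_k)\le1\}$ we have $\int_A^T(x_k-1)\lambda\,dt\le0$ by (2.1). Hence $E\,\mathcal E_T\le1$ and $P(T/\mathcal E_T\le\alpha)\le\alpha/T$.

The choice $x=e^{-1}$ in (4.1) shows that $\int_A^T\lambda\,dt\le2(N(T)+b)$ with probability at least $1-1/T$. On this event, (2.1) yields

$$Z_T\le Y:=\int a\,dM+\Big(1-\int a^2dN\Big)^{1/2}\zeta.$$

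Completing the variance with independent noise is a classical device for martingales (see Bolthausen, 1982). Let $\phi$ be bounded with $\|\phi'''\|_\infty\le C_\phi$, and put $u(q,x)=E\phi(x+\sqrt q\,\zeta)$. For $a^2\le q$ and $U=u(q-a^2,\cdot)$ we have $u(q,x)=EU(x+a\zeta)$. Taylor expansions of $U$ and $U'$ at $x$ give

$$|u(q-a^2,x+a)-u(q,x)-a\,\partial_xu(q,x)|\le C_\phi|a|^3\big(\tfrac16+\tfrac16E|\zeta|^3+\tfrac12\big)\le C_\phi|a|^3.$$

Apply the change of variables formula to $u(1-\int_0^ta^2dN,\int_0^ta\,dM)$. Its martingale part is square integrable, since $E\int a^2\lambda\,dt=E\int a^2dN\le1$. We obtain

$$|E\phi(Y)-E\phi(\zeta)|\le C_\phi\,E\int|a|^3\lambda\,dt\le C_\phi\gamma.$$

Choose $\phi$ as the translated distribution function of a sum of three independent uniform variables on $(0,\varepsilon/3)$, so that $1_{[x,\infty)}\le\phi\le1_{[x-\varepsilon,\infty)}$ and $C_\phi=54/\varepsilon^3$. With $\varepsilon=4\gamma^{1/4}$ this gives $P(Y\ge x)\le1-\Phi(x)+3\gamma^{1/4}$. Thus $p_T(f)$ is valid, and a union bound gives the claim for $p_T$. ∎

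### 4.2 Proof of Theorem 2

*Part (b).* Choose $\lambda'$ as in (3.1) with divergence $K'<c'<c$. We may assume $\mu>0$, since adding $\varepsilon$ to $\mu$ increases the divergence by at most $\varepsilon$. Finiteness of $K'$ implies $E_Q\lambda'<\infty$, so $g$ is integrable.

Let $P'$ agree with $Q$ up to time zero and have intensity $\lambda'$ afterwards. This law belongs to $H_0$. The log-likelihood ratio of $Q$ to $P'$ is

$$\ell_T=\int_0^T\log(\lambda/\lambda')\,dN-\int_0^T(\lambda-\lambda')\,dt,$$

and $\ell_T/T\to K'$ under $Q$ by the ergodic theorem. As in Raghavachari (1970),

$$Q(p_T'\le e^{-cT})\le Q(\ell_T>c'T)+e^{c'T}P'(p'_T\le e^{-cT})\to0.$$

*Part (a), Step 1: limits of the generators.* We also write $Q$ for the law of $\eta_0$. Under the Palm distribution, let $Q^*$ be the law of $\eta_0$, let $R_v$ be the law of $\eta_v$ for $v>0$, and let $R_0$ be the law of $\eta_0+\delta_0$. By the definition of an intensity, $dQ^*/dQ=\lambda/m$. Put

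$$Q_u=R_u\quad(0\le u\le A),\qquad Q_u=\frac1{u-A}\int_A^uR_v\,dv\quad(A<u<\infty),\qquad Q_\infty=Q.$$

Let $x\in\mathcal C$. The path $t\mapsto x(t)$ is continuous except at events, where its right limit is $x(\eta_t+\delta_0)$. For fixed $v>0$ there is Palm-almost surely no event at $v$, because the times $t_i+v$ are predictable and the compensator is continuous. So $v\mapsto R_v(x)$ is continuous on $[0,\infty)$. The ergodic theorem also holds Palm-almost surely, and hence $u\mapsto Q_u(x)$ is continuous on $[0,\infty]$.

*Step 2: a uniform law of large numbers.* Fix $k$ and put $x=e^{\varphi_k}$, so that $x_k\le x$ for large $T$. We claim that

$$\rho(x_k)\le\max_{u\in[0,\infty]}Q_u(x)+o_Q(1).\tag{4.2}$$

Fix $U>A$. As a neighbourhood $J$ shrinks to $u\in[0,U]$, the Palm mean of $\sup_{v\in J,\,v>0}x(v)$ tends to $R_u(x)$. The ergodic theorem and compactness therefore give

$$N(T)^{-1}\sum_ix(t_i+v)\le R_v(x)+o_Q(1)$$

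uniformly in $0<v\le U$. This proves the required bound for all $\sigma_u$ with $u\le U$.

For $u>U$ put $G_U(s)=\sup_{v\ge U}|(v-A)^{-1}\int_{s+A}^{s+v}(x-Qx)\,dt|$. Then

$$\int(x-Qx)\,d\sigma_u\le(u-A)\Big\{\sum_iG_U(t_i)+\|x\|_\infty N(T-U,T]\Big\},$$

while

$$\sigma_u(A,T]=\int_A^uN(T-v)\,dv\ge\tfrac12(u-A)\,N\big((T-A)/2\big).\tag{4.3}$$

The ratio is asymptotically at most four times the Palm mean of $G_U$, which tends to zero as $U\to\infty$.

Finally, $I\cap(A,T]$ either has length at least $\kappa T$ or is an initial or final segment. If it is contained in $(A,\sqrt T]$ or in $(T-\sqrt T,T]$, the average of $x_k$ over it is $\inf x\le Qx$. In all other cases the average of $x$ is $Qx+o_Q(1)$ uniformly, by the forward and backward ergodic theorems. This proves (4.2).

*Step 3: duality.* For a probability measure $\pi$ on $[0,\infty]$ put $Q_\pi=\int Q_u\,\pi(du)$. The function $Q^*(\varphi)-\log Q_\pi(e^\varphi)$ is concave in $\varphi\in\mathcal C$. It is convex and continuous in $\pi$, which ranges over a compact convex set. By the minimax theorem of Fan (1953), supremum and minimum may be exchanged.

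Since $\mathcal C$ is dense among bounded measurable functionals for bounded convergence in measure, the Donsker–Varadhan formula identifies the supremum over $\varphi$ as a relative entropy. Hence

$$\sup_{\varphi\in\mathcal C}\Big\{Q^*(\varphi)-\log\max_uQ_u(e^\varphi)\Big\}=\min_\pi\mathrm{KL}(Q^*\|Q_\pi)=:K^*/m.$$

Let $K'<K^*$. After subtracting a constant, we find $\varphi\in\mathcal C$ with $mQ^*(\varphi)>K'$ and $\max_uQ_u(e^\varphi)<1$. By Step 1, the laws of the vector $(\int\chi_jd\eta)_j$ under the $Q_u$ form a compact, hence tight, family. Approximating $G$ boundedly and locally uniformly, we may thus take $\varphi=\varphi_k$. By (4.2) and the ergodic theorem, $Q(\log\mathcal E_T\ge K'T)\to1$.

*Step 4: identification.* Let $\pi$ be a minimizer. We can write $Q_\pi=\pi(\{\infty\})Q+\int R_v\,\nu(dv)$, where $\nu$ equals $\pi$ on $[0,A]$ and has the non-increasing density $\int_{[v,\infty)}(u-A)^{-1}\pi(du)$ on $(A,\infty)$. The absolutely continuous part of $\nu$ thus has an admissible density $g$.

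The singular part of $\nu$ is carried by a Lebesgue null set $S$. It contributes a measure concentrated on $\{\eta(S)>0\}$, and this set is $Q$-null. By Campbell's formula, the remainder of $Q_\pi$ has $Q$-density $\lambda_\pi/m$, where $\lambda_\pi=m\pi(\{\infty\})+\int g\,d\eta$ and $E_Q\lambda_\pi\le m$. Therefore

$$K^*=E_Q\Big[\lambda\log\frac\lambda{\lambda_\pi}\Big]\ge E_Q\Big[\lambda\log\frac\lambda{\lambda_\pi}-\lambda+\lambda_\pi\Big]\ge K(Q).$$

The middle term is positive unless $\lambda=\lambda_\pi$ almost surely. On the other hand, Step 3, Theorem 1 and part (b) give $K^*\le K(Q)$. So $K^*=K(Q)$, and (a) follows. ∎

### 4.3 Proof of Theorem 3

Condition 2 is in force in Sections 4.3 to 4.8. There $T$ is large, $\mathcal F_t$ is the history of $N$, and $x\lesssim y$ means $x\le Cb^Cy$.

We use the representation of Hawkes and Oakes (1974). Immigrants arrive at rate $\mu$ and start independent clusters, whose size $S$ has an exponential moment. With $m=E\lambda$, it has the following consequences.

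* We have $\operatorname{Var}\int\beta\,d\eta\le\mu E[S^2]\int\beta^2du$, and all reduced cumulant measures are finite.
* The process is mixing, and $\bigcap_s\mathcal F_{-s}$ is trivial by the zero-one law for the immigrants and their clusters.
* The immigrants without children form a Poisson process $\Pi$ of rate $\nu=\mu e^{-\int g}$, which is independent of $N-\Pi$.

The proof rests on five lemmas, which are proved afterwards.

**Lemma 1.** *Let $\Omega_T$ be the event on which*

* *$|N(I)-m|I||\le b^2(1+|I|)^{1/2}$ for all intervals $I\subset[0,T]$,*
* *$\lambda\le b^2$ on $(0,T]$,*
* *no interval of length $1/T$ in $(0,L]$ contains more than $b^5$ of the differences $t_j-t_i$.*

*Then $P(\Omega_T^c)=O(T^{-r})$ for every $r$. Moreover, $E\int_{s_0}^T|\hat\lambda-\lambda|\,dt=O(T/b^3)$.*

The variables whose expectations we take below have polynomially bounded second moments. Thus $\Omega_T^c$ contributes only $o(1)$ to these expectations.

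**Lemma 2.** *On $\Omega_T$ we have $\sup_t\rho(\pm W1_{(0,t]})\le C/(b\sqrt T)$.*

**Lemma 3.** *We have $P(\tau<s_1)\to0$, $E\int wz\,dt\ge-o(T)$ and $E\int_\tau^{\tau+L}|z|\,dt=o(T)$.*

For $\ell\in\mathbb N$ let $\mathcal H_\ell$ be the space of integrable variables $\beta_0+\int_{[-\ell,0)}\beta(-s)\,dN(s)$, where $\beta_0$ and the function $\beta$ are $\mathcal F_{-\ell}$-measurable. These spaces decrease in $\ell$. Let $\mathcal K$ be the vector space of bounded functionals $r$ such that, for some $\ell$, $E[rY]=0$ for all $Y\in\mathcal H_\ell$.

**Lemma 4.** *The closure of $\mathcal K$ contains $\mathcal T^\perp$.*

**Lemma 5.** *We have $T^{-1}E\int_0^T(W-f^\perp)^2\lambda\,dt\to0$.*

*Part (a).* By Lemma 5 and the ergodic theorem, $\hat v\to\|f^\perp\|$ and

$$\sup_{t\le T}\Big|T^{-1}\int_0^tW^2dN-\|f^\perp\|^2\,t/T\Big|\to0$$

in probability. Hence the weight $a$ is switched off, if at all, at a time $T-o_P(T)$, and $\int a^2dN\to1$.

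By Lemma 2 and (2.1), both $\int a\lambda\,dt$ and $\rho(a)^+(N(T)+b)$ are $O_P(1/b)$. Lemma 5 and Doob's inequality now give

$$Z_T=\frac1{\|f^\perp\|\sqrt T}\int_0^Tf^\perp dM+o_P(1).$$

Expanding the logarithm in the likelihood ratio and using the ergodic theorem, we also have

$$\log\frac{dP_{T,h}}{dP}=\frac1{\sqrt T}\int_0^Th\,dM-\frac12\|h\|^2+o_P(1).\tag{4.4}$$

By the central limit theorem for martingales with stationary ergodic increments and Le Cam's third lemma (van der Vaart, 1998), $Z_T$ is asymptotically $\mathcal N(\langle f^\perp,h\rangle/\|f^\perp\|,1)$ under $P_{T,h}$. The event $\{T/\mathcal E_T\le\alpha\}$ is negligible by contiguity. This proves (a).

*Part (b).* The $\varphi_k$ are dense in our Hilbert space, so $\langle\varphi_k^\perp,h\rangle=\langle\varphi_k,h^\perp\rangle>0$ for some $k$. Apply (a) to this direction.

*Part (c).* Let $\beta=\psi_1g$ on $(0,A]$ with $\psi_1$ bounded, and let $\beta=\psi_2\circ g$ on $(A,\infty)$ with $\psi_2$ Lipschitz and $\psi_2(0)=0$. Since $|\beta|\le Cg$, the score $s=(\beta_0+\int\beta\,d\eta)/\lambda$ is bounded. The kernel $g+\beta/\sqrt T$ is admissible for large $T$, so $P_{T,s}$ belongs to $H_0$.

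By (4.4) and the Neyman–Pearson lemma, the asymptotic power is at most $\Phi(\Phi^{-1}(\alpha)+\|h-s\|)$. The functions $\beta$ are dense in $L^2(0,\infty)$, because $g$ is positive and is injective on $(A,\infty)$. By the variance bound and $\lambda\ge\mu$, the scores $s$ are dense in $\mathcal T$. Minimizing over $s$ finishes the proof. ∎

### 4.4 Proof of Lemma 1

For small $|\theta|$, the Laplace functional of the cluster process gives

$$\log Ee^{\theta(N(I)-m|I|)}\le\mu\theta^2|I|\,E[S^2e^{|\theta|S}].$$

Take $\theta$ of order $\pm(1+|I|)^{-1/2}$ and a union bound over intervals with integer endpoints. By monotonicity, the first property holds outside an event of probability $O(T^2e^{-b^2/C})$.

The suprema of $g$ over unit intervals are summable. Hence the supremum of $\lambda$ over a unit interval has an exponential moment by Jensen's inequality, which gives the second property.

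For the third, cover $(0,L]$ by $O(LT)$ overlapping intervals $J$ of length $2/T$. The number of differences in $J$ is $\int Y\,dN$ for the predictable process $Y(t)=\#\{i:t-t_i\in J\}$. Under the first two properties, $Y\le2b^2$ and $\int_0^TY\lambda\,dt\le Cb^2$. Using (4.1) with $\log x=\min(Y/(2b^2),1)$, we obtain $\int Y\,dN\le2b^2(b^2+C)$ outside an event of probability $e^{-b^2}$. A union bound concludes.

For $\hat\lambda$, put $R(\theta)=E(\theta^\top X-\lambda)^2$. Let $\theta^*$ consist of $\mu+m\int_n^\infty g$ and the averages of $g$ over the bins. Then $\theta^{*\top}X-\lambda$ is centred. Bounded variation and $g(n)\le C/n$, together with the variance bound, give $R(\theta^*)\le C/n$.

The entries of $\int_n^DXX^\top dt$ and $\int_n^DX\,dN$ are polynomials of degree at most two in $N$, with bounded coefficients and range $n$. Their variances are $\lesssim D$, since the reduced cumulant measures are finite. The normalized least squares criterion therefore differs from $R(\theta)-E\lambda^2$, uniformly on the cube, by a variable with mean $\lesssim D^{-1/2}$. It follows that $ER(\hat\theta)\le C/n$.

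The same variance bound for $\int_{s_0}^TXX^\top dt$ yields $E\int_{s_0}^T((\hat\theta-\theta^*)^\top X)^2dt\le CT/n$. Hence $E\int_{s_0}^T|\hat\theta^\top X-\lambda|\,dt\le CT/b^3$. Truncation adds at most $TE(\lambda-b)^+\le CTe^{-b/C}$. ∎

### 4.5 Proof of Lemma 2

Since $\Psi\le T^2$ and $|\Xi|\le CT^3$, we always have $|U_\xi|\le Cb$. Fix $t$ and write $x^t=x1_{(0,t]}$. The block features and the fast features give

$$\Big|\int_{B_j}w^t\Big|\lesssim\sqrt D,\qquad\Big|\frac1\delta\int_{(k-1)\delta}^{k\delta}\sum_iw^t(t_i+v)\,dv-\hat m\int w^t\Big|\lesssim T^{1/3}.\tag{4.5}$$

On $\Omega_T$ we have, for all intervals $I\subset[0,T]$,

$$|\tilde N(I)|\le b^2(1+|I|)^{1/2}+2b^2|I|D^{-1/2}.$$

Thus $|y_u|\le2b^2L^{-1/2}$, the truncation in the slow features is inactive, and

$$\Big|\int w^ty_u\Big|\le Cb^5\sqrt{T/L}\le C\sqrt T/b\qquad\text{for }u\in\delta\mathbb N\cap(L,T].\tag{4.6}$$

Also, $c^t$ is constant on $O(T/D)$ intervals of length at most $D$, and $|c^t|\lesssim D^{-1/2}$. So for every $v>0$

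$$\Big|\int c^t(s+v)\,d\tilde N(s)\Big|\lesssim T/D=T^{1/4}.\tag{4.7}$$

Write $W^t=\overline{w^t}-c^t+r$. The remainder $r$ is bounded by $2b$ and is supported on $(t,t+1/T]$ and the intervals $(t_i,t_i+1/T]$. In particular $\int|r|\lesssim1$.

*Intervals.* The function $c$ cancels the integral of $w$ over each block during the next block. By (4.5), therefore,

$$\sup_s\Big|\int_0^s(w^t-c^t)\Big|+\sup_s\Big|\int_0^sW^t\Big|\lesssim T^{3/8}.\tag{4.8}$$

If $\sigma_I$ charges $(s_0,s_1+2D]$, its mass is at least $\min(\kappa T,T/(2b))$. The corresponding ratio is thus $\lesssim T^{-5/8}$.

*Short lags.* Put $V(u)=\sum_iW^t(t_i+u)$. For $u\le1/T$ we have $V(u)=0$ by construction. Let $1/T<u\le L$. On $\Omega_T$, the remainder $r$ contributes $\lesssim1$ to $V(u)$. Moreover,

$$\sum_i\overline{w^t}(t_i+u)=T\int_{u-1/T}^u\sum_iw^t(t_i+v)\,dv.$$

The right-hand side is an average over bins of width $\delta$, and the two incomplete bins contribute $\lesssim\delta T^2\le1$. By (4.5) and (4.7),

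$$\Big|V(u)-\hat m\int(w^t-c^t)\Big|\lesssim T^{1/3},$$

so $|V(u)|\lesssim T^{3/8}$ by (4.8). The mass of $\sigma_u$ is at least $T/C$ for $u\le A$, and at least $(u-A)T/C$ for $u>A$ by (4.3). For $u>A$ we also have $\int W^td\sigma_u=\int_A^uV$. All ratios with $u\le L$ are therefore $\lesssim T^{-5/8}$.

*Long lags.* For $L<u\le T$,

$$\int W^td\sigma_u=\int_A^LV+\hat m\int W^t(s)(s\wedge u-L)\,ds+u\int W^ty_u.$$

The first two terms are $\lesssim uT^{3/8}$, the second by (4.8) and integration by parts.

In $\int W^ty_u$, the remainder $r$ contributes $\lesssim1$, and $c^t$ contributes $\lesssim T^{1/4}$ by (4.7). Replacing $\overline{w^t}$ by $w^t$ costs $\lesssim1$, because $y_u$ has total variation $\lesssim T$. Moving $u$ to the grid costs $\lesssim\delta T$. Hence (4.6) gives $|\int W^td\sigma_u|\le Cu\sqrt T/b$, and division by the mass finishes the proof. ∎

### 4.6 Proof of Lemma 3

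Put

$$F(t)=\frac1{|\Xi|}\sum_{\xi\text{ fast}}\cosh U_\xi(t),\qquad J=\int_{s_0}^{\tau+L}F\,dt,\qquad\Psi^*=\sup_t\Psi(t).$$

We first derive pathwise bounds on $\Omega_T$. We use that $|\sinh x-\sinh x'|\le e|x-x'|\cosh x$ whenever $|x-x'|\le1$.

For a fast feature, $\int_I|\xi|\lesssim T^{-1/3}$ on every interval of length at most $L$. Over such an interval $U_\xi$ thus moves by $\lesssim T^{-1/3}$, and $\cosh U_\xi$ changes by at most a factor two. Summing over unit intervals, the fast features contribute $\lesssim T^{-2/3}J$ to $\int_{s_0}^\tau|z^{(s)}-z^{(0)}|\,dt$ for every $s\le L$.

For a slow feature and $s\le L$,

$$|\xi(t)|\,|\sinh U_\xi(t)-\sinh U_\xi(t-s)|\le\frac{es}{b^3|S_\xi|}\,1_{S_\xi}(t)\cosh U_\xi(t).\tag{4.9}$$

Consequently, for $s\le L$,

$$\int_{s_0}^\tau|z^{(s)}-z^{(0)}|\,dt\lesssim T^{-2/3}J+T^{1/4}\Psi^*,\qquad\int_\tau^{\tau+L}|z^{(s)}|\,dt\lesssim T^{-1/3}\Psi^*.\tag{4.10}$$

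The chain rule gives

$$\Psi'=wz^{(0)}-\frac1{|\Xi|}\sum_{\xi\text{ slow}}\frac{1_{S_\xi}}{|S_\xi|}\,d_\xi\cosh U_\xi.$$

By (4.9) with $s=b$, and since $|w|\le b$ and $b\ge e$, the negative term absorbs the slow part of $w(z^{(0)}-z)$. Hence, for $s_0\le t\le\tau$,

$$0\le\Psi(t)\le1+\int_{s_0}^twz\,ds+R,\qquad0\le R\lesssim T^{-2/3}J.\tag{4.11}$$

If $|z|\ge2b^2$, then (2.2) gives $w=-b\operatorname{sign}z$. In all cases, therefore, $wz\le4b^3-|z|$ on $(s_0,\tau]$. It follows that

$$\Psi^*+\int_{s_0}^\tau|z|\,dt\lesssim T+T^{-2/3}J.\tag{4.12}$$

Combining this with (4.10), we obtain

$$\int_{s_0}^{\tau+L}|z^{(L)}|\,dt\lesssim T^{5/4}+T^{-5/12}J.\tag{4.13}$$

We now bound the left-hand side of (4.13) from below in expectation. For $t>s_0$ we have

$$z^{(L)}(t)=\beta_0+\int_{[t-L,t)}\beta(t-s)\,dN(s),$$

where $\beta_0$ and $\beta$ are $\mathcal F_{t-L}$-measurable and

$$\int_0^L|\beta|\,du=\frac{T^{-1/3}}{|\Xi|}\sum_{\xi\text{ fast}}|\sinh U_\xi(t-L)|\ge T^{-1/3}\big(F(t-L)-1\big).$$

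Thin $\Pi$ on $(t-L,t)$ to the rate $1/L$. The thinned process is independent of $\mathcal F_{t-L}$ and of all remaining points. Let $Y$ be the value of $z^{(L)}(t)$ without it. Keeping only the cases of zero points and one point, we get

$$E\big[|z^{(L)}(t)|\,\big|\,\mathcal F_{t-L}\big]\ge e^{-1}E\Big[|Y|+\frac1L\int_0^L|Y+\beta(u)|\,du\,\Big|\,\mathcal F_{t-L}\Big]\ge\frac1{eL}\int_0^L|\beta|\,du.$$

The event $\{t\le\tau+L\}$ belongs to $\mathcal F_{t-L}$, and $F(t-L)\ge F(t)/2$ on $\Omega_T$. Integrating over $t$ and using (4.13) gives

$$EJ\lesssim T+T^{1/3}E\int_{s_0}^{\tau+L}|z^{(L)}|\,dt\lesssim T^{19/12}+T^{-1/12}EJ.$$

Since $J$ is bounded, $EJ\lesssim T^{19/12}$. Thus $T^{-2/3}EJ\lesssim T^{11/12}$, and $E\Psi^*\lesssim T$ by (4.12). The three claims follow from Markov's inequality, (4.11) and (4.10), respectively. ∎

### 4.7 Proof of Lemma 4

Given $\mathcal F_{-\ell}$, the law of $N$ on $[-\ell,0)$ is equivalent to a Poisson law, because $\lambda$ is positive and locally integrable. An element of $\mathcal H_\ell$ therefore determines $\beta_0$ through its value at the empty configuration. It determines $\beta$ almost everywhere through its values at one-point configurations. Along an almost surely convergent sequence in $\mathcal H_\ell$, these coefficients converge almost everywhere. Hence $\mathcal H_\ell$ is closed in $L^1(P)$.

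It suffices to show that every $h\perp\mathcal K$ lies in $\mathcal T$. The variable $Y=h\lambda$ is integrable, and by the Hahn–Banach theorem it belongs to every $\mathcal H_\ell$. By uniqueness, its coefficient $\beta(u)$ does not depend on $\ell\ge u$. For almost every $u$ it is thus measurable with respect to the trivial tail $\sigma$-field. So $\beta$ is deterministic.

Let $\beta_j=\beta1_{\{u\le j,\,|\beta|\le j\}}$ and $Y_j=\int\beta_j(-s)\,(d\Pi(s)-\nu\,ds)$. The variable $Y-Y_j$ is independent of the points of $\Pi$ at which $\beta_j(-s)\ne0$. Likewise, $\lambda$ depends on $\Pi$ only through the additive term $\int g(-s)\,d\Pi(s)$. The Poisson moment formulas give

$$E[YY_j]=\nu\int\beta_j^2\,du,\qquad E[\lambda Y_j^2]=\nu\int\beta_j^2\,(m+g)\,du\le C\int\beta_j^2\,du.$$

Since $|E[YY_j]|\le\|h\|\,(E[\lambda Y_j^2])^{1/2}$, we conclude that $\beta\in L^2(0,\infty)$.

By the variance bound, $\int_0^\ell\beta\,(d\eta-m\,du)$ converges in $L^2(P)$ to a limit $Y_\infty$. The difference $Y-Y_\infty$ is $\mathcal F_{-\ell}$-measurable for all $\ell$, and so it is constant. Approximating $\beta$ by compactly supported Lipschitz functions and using $\lambda\ge\mu$, we obtain $h=Y/\lambda\in\mathcal T$. ∎

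### 4.8 Proof of Lemma 5

Write $\langle x,y\rangle_T=T^{-1}E\int_0^Txy\lambda\,dt$. For stationary functionals this agrees with $\langle x,y\rangle$.

Let $r\in\mathcal K$ annihilate $\mathcal H_\ell$, and let $b\ge\max(\ell,\|r\|_\infty)$. On $(s_0,\tau]$, the weight $w$ is the projection of $f-z/\hat\lambda$ onto $[-b,b]$. Hence

$$\hat\lambda\,(w-r)(w-f)\le rz-wz.\tag{4.14}$$

Because of the delay $b$, the variable $z(t)1_{\{t\le\tau+L\}}$ belongs to the time-$t$ shift of $\mathcal H_\ell$. Thus $E\int_{s_0}^{\tau+L}rz\,dt=0$. By Lemma 3, the expected integral of the right-hand side of (4.14) over $(s_0,\tau]$ is at most $o(T)$.

Replacing $\hat\lambda$ by $\lambda$ costs $O(T/b)$ by Lemma 1. The rest of $(0,T]$ has expected length $o(T)$, and $w$ vanishes there. Therefore

$$\limsup_{T\to\infty}\,\langle w-r,w-f\rangle_T\le0.\tag{4.15}$$

The choice $r=0$ shows that $\|w\|_T$ is bounded. By Lemma 4, inequality (4.15) then also holds for $r=f^\perp$.

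Next, let $s=(\beta_0+\int\beta\,d\eta)/\lambda$ with $\beta$ Lipschitz and compactly supported. Approximating $\beta$ on the bins of width $\delta$ and using (4.5), we get

$$\Big|\int ws\lambda\,dt\Big|\lesssim T^{5/8}+\delta N(T).$$

So $\langle w,s\rangle_T\to0$, and this extends to all $s\in\mathcal T$, in particular to $f-f^\perp$. It follows that

$$\|w-f^\perp\|_T^2=\langle w-f^\perp,w-f\rangle_T+\langle w,f-f^\perp\rangle_T\to0.$$

It remains to pass from $w$ to $W$. Bounded variation of $g$ gives $E|\lambda(t+v)-\lambda(t)|\le Cv$. For every bounded functional $r$, Jensen's inequality therefore yields

$$\|\bar w-\bar r\|_T^2\le\|w-r\|_T^2+o(1).$$

Moreover $\|\bar r-r\|_T\to0$, by continuity of translations and dominated convergence. Letting $r$ approach $f^\perp$, we obtain $\|\bar w-f^\perp\|_T\to0$. Finally, on $\Omega_T$ we have $\lambda\lesssim1$ and $|c|\lesssim D^{-1/2}$, and the intervals $(t_i,t_i+1/T]$ have total length $\lesssim1$. Hence $\|W-\bar w\|_T\to0$. ∎

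### 4.9 Proof of Theorem 4

Consider a branching random walk with Poisson offspring numbers of mean $\varepsilon\le1/2$ and uniform displacements on $(0,1)$. Let $G_n$ be the size of its $n$th generation. For each $n\ge0$ take an independent unit Poisson process, and replace each of its points by the $n$th generation of an independent walk started there. Let $Q$ be the law of the superposition. This is a stationary Poisson cluster process, hence mixing. It is a Cox process, as one sees by conditioning on the parents of the retained points.

Let $P_\ell$ be the stationary Hawkes law with baseline $1$ and kernel $\varepsilon1_{(\ell,\ell+1)}$. Under $P_\ell$, the points of generation $n$ in $(0,T]$ descend from immigrants in $(-n\ell-n,T-n\ell]$. For $n\le n_0$ these intervals are disjoint as soon as $\ell>T+n_0$. Generations $0,\dots,n_0$ then have exactly the same joint law on $(0,T]$ as under $Q$. Under either law, the later generations contribute an expected number $T\varepsilon^{n_0+1}/(1-\varepsilon)$ of points. So $P_\ell\to Q$ in total variation on $(0,T]$, which proves the statement about tests.

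We finally show that $Q$ is not a Hawkes law if $\varepsilon$ is small. For a Poisson cluster process, the $r$th factorial cumulant of $N(T)$, divided by $T$, converges to a limit $c_r$. This limit is the cluster rate times the $r$th factorial moment of the cluster size. Under $Q$, it is the sum over $n$ of the $r$th factorial moments of $G_n$. The recursion $\phi_{n+1}=\exp(\varepsilon(\phi_n-1))$ for the generating functions gives

$$c_1=1+O(\varepsilon),\qquad c_2=\varepsilon^2+O(\varepsilon^3),\qquad c_3=\varepsilon^3+O(\varepsilon^4).$$

Suppose that $Q$ has the intensity $\mu+\int g\,d\eta$, and put $\vartheta=\int g$. Taking means shows that either $\mu>0$ and $\vartheta<1$, or $\mu=0$ and $\vartheta=1$.

In the first case, $Q$ is the Hawkes cluster process, by uniqueness of the stationary solution with finite rate (Brémaud and Massoulié, 1996). Its cluster size has the Borel distribution, so $c_2/c_1=(1-\vartheta)^{-2}-1\ge2\vartheta$, and $c_3/c_1=O(\vartheta^2)$ as $\vartheta\to0$. This forces $\vartheta=O(\varepsilon^2)$ and $c_3=O(\varepsilon^4)$, a contradiction for small $\varepsilon$.

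In the second case,

$$M(0,T]=\int g(u)\,\{N(0,T]-N(-u,T-u]\}\,du.$$

Under $Q$ the expression in braces has $L^2$ norm at most $C\min(u,T)^{1/2}$. The right-hand side is therefore $o(\sqrt T)$ in $L^2$, whereas the left-hand side has variance $c_1T$. This is again a contradiction. ∎
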